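\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bL}{\bar{\mathcal{L}}}
\newcommand{\bV}{\bar{\mathcal{V}}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ch}{\operatorname{ch}}
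\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\texp}{\widetilde{\exp}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Ramification filtration via Taylor expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK$ be a local field of characteristic $p$. Nilpotent Artin--Schreier theory uses an equation $\sigma f=e\circ f$ to identify the largest quotient of its Galois group of exponent $p^M$ and class $<p$ with the group of a Lie algebra $\cL$. Abrashkin proved that the ramification ideals of $\cL$ can be recovered from a deformation of $e$, and gave explicit generators for them. We give a short proof of both results for all $p$ and $M$. It rests on one formula, which we prove directly: in a finite quotient of $\cL$, the largest ramification break is the pole order of the logarithmic derivative of $f$.
\end{abstract}
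\maketitle

\section*{Introduction}

We fix a prime $p$, an integer $M\ge1$ and a real number $v_0>0$. The closed lower central series of a group or of a Lie algebra is denoted by $C_s$, $s\ge1$.

\subsection{Motivation}
Let $\cK=k((t_0))$ with $k$ finite of characteristic $p$. Let $\cG$ be its absolute Galois group and $\cG^{(v)}$ the upper ramification subgroups. In \cite{Ab1,Ab2,Ab3} Abrashkin identified $\cG/\cG^{p^M}C_p(\cG)$ with the Campbell--Hausdorff group of a Lie algebra $\cL$. He also found generators $\cF^0_{\gamma,-N}$ of the ideals $\cL^{(v)}$ that correspond to $\cG^{(v)}$. This description has recently been used to count wildly ramified extensions \cite{GS}. Three lines of earlier work are close to the present paper.

\subsubsection{Deformations}
In \cite{Ab4} for $M=1$, and in \cite{Ab6} in general, Abrashkin deforms the defining equation and obtains from this an ideal $\cL^{[v_0]}$. The main theorem of \cite{Ab6} (Theorem 3.1 there) is the equality
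$$\cL^{(v_0)}=\cL^{[v_0]}.$$
The generators are then computed from the deformation (Theorems 4.1 and 4.9 there). As in \cite{Ab1,Ab2,Ab3}, ramification is detected by comparing the given extension with a copy of it over an auxiliary wildly ramified extension of $\cK$. Imai \cite{Im} applies the same method to unitriangular groups, with weighted valuations similar to those in our Section \ref{S1.2}.

\subsubsection{Differential forms}
In \cite{Ab5} Abrashkin recognised the $\cF^0_{\gamma,-N}$ as the coefficients of Frobenius twists of the connection on Fontaine's $\varphi$-module. Our elements $B$ and $\cF_N$ come from that paper, and our Theorem \ref{T2.1} is a limiting form of its Corollary 1.2. There the link with ramification is deduced from \cite{Ab1,Ab2,Ab3}. We prove it first and deduce everything else from it.

\subsubsection{Radii of convergence}
The largest break of an extension measures the disc over which the extension splits. This principle goes back to Deligne \cite{De} and Abbes--Saito \cite{AS}; see \cite{Ke} for its counterpart for $p$-adic differential equations. We include a proof of the case we need. We also borrow from the theory of $F$-crystals the use of the connection to change the lift of Frobenius, cf.\,\cite{Ka}.

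\subsection{The content of the paper}
We reprove the three theorems of \cite{Ab6} just mentioned, under the hypotheses made there. The steps are as follows.
\medskip

a) Section \ref{S1} introduces the logarithmic derivative $u$ of a solution of $\sigma f=e\circ f$. In matrix notation $u=f^{-1}\,t\,df/dt$. We show that a bound for the pole of $u$ gives bounds for the poles of $e$ and $f$.
\medskip

b) Section \ref{S2} contains the new argument. The series $g(Z)=f(t)^{-1}f(t(1+Z))$ satisfies a Frobenius equation $\phi g=H\circ g$ with $H=-uZ+\cdots$. On the disc where $uZ$ is integral, all further terms of $H$ are small. In orders $<p$ this follows from the differential equation for $f$. In orders $\ge p$ it holds because non-zero commutators have fewer than $p$ entries. So $u$ determines the radius of convergence of $g$, and with it the largest break (Theorem \ref{T2.1}).
\medskip

c) Section \ref{S3} reads off the generators by approximating $u$ with the polynomials $\cF_N$ (Theorem \ref{T3.2}).
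\medskip

d) Section \ref{S4} recalls the definition of $\cL^{[v_0]}$ and proves $\cL^{(v_0)}=\cL^{[v_0]}$ by comparing coefficients in one linear relation (Theorem \ref{T4.1}).
\medskip

The proof needs no auxiliary extension of $\cK$, no analysis of the structure of the ideals $\cL(w)$ and no shuffle identities. From \cite{Ab6} we take the definitions, and also the devices of linearising the deformation and of making the ramification ideal central. None of its lemmas is used. Apart from the Lazard correspondence and nilpotent Artin--Schreier theory, which are needed to state the results, we rely only on textbook facts.

\section{Lie algebra $\cL$ and logarithmic derivatives}\label{S1}

\subsection{Lie algebra $\cL$}\label{S1.1}
Let $k\simeq\mathbb F_{p^{N_0}}$, let $\sigma$ be the Frobenius, $t=[t_0]$ and $O=W_M(k)((t))\subset W_M(\cK)$. For a finite separable extension $\cE/\cK$, let $O(\cE)\subset W_M(\cE)$ be the finite \'etale $O$-algebra with $O(\cE)/p=\cE$. Let $O_{sep}$ be the union of these rings. By \'etaleness, a homomorphism from $O(\cE)$ with prescribed restriction to $O$ lifts uniquely through a nilpotent ideal, and derivations of $O$ extend uniquely to $O(\cE)$.

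Let $\cL_{W(k)}$ be the free profinite Lie $W_M(k)$-algebra of class $<p$ on generators $D_0$ and $D_{an}$, where $a\ge1$ is prime to $p$ and $n\in\Z/N_0$. Put $\sigma D_0=D_0$ and $\sigma D_{an}=D_{a,n+1}$, and let $\cL$ be the algebra of $\sigma$-invariants. Put $D_{0n}=\sigma^n(\alpha_0)D_0$, where $\alpha_0\in W_M(k)$ has trace $1$. The Campbell--Hausdorff law $\circ$ turns $\cL$ into a group $G(\cL)$, whose closed normal subgroups are the closed ideals \cite{La}.

A ring written as a subscript denotes extension of scalars. Commutators $[x_1,\dots,x_s]$ are left-normed. The ideal \emph{generated} by some elements of $\cL_{W(k)}$ is the least closed ideal of $\cL$ whose extension of scalars contains them, and similarly for quotients of $\cL$.

Let $\cN\subset\cL_O$ be the closed Lie $W(k)$-subalgebra generated by all $t^{-a}D_{an}$, including those with $a=0$. As in \cite[Sect.\,3.2]{Ab6}, fix any
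\begin{equation}\label{E1.1}
e\in\cN\quad\text{with}\quad e\equiv\sum_a t^{-a}D_{a0}\ \bmod[\cN,\cN].
\end{equation}
By nilpotent Artin--Schreier theory \cite{Ab2,Ab3}, there is $f\in\cL_{O_{sep}}$ with $\sigma f=e\circ f$, and $\tau\mapsto(-f)\circ\tau f$ induces an isomorphism $\eta^0:\cG/\cG^{p^M}C_p(\cG)\simeq G(\cL)$. The ideal $\cL^{(v)}$ is the image of $\cG^{(v)}$.

Below, $L$ always denotes a finite quotient of $\cL$, and images in $L$ keep their names. Thus $e$ becomes a polynomial in $t^{-1}$. The image $L^{(v)}$ of $\cL^{(v)}$ is zero if and only if $\cG^{(v)}$ fixes $f\in L_{O_{sep}}$.

\subsection{Degrees}\label{S1.2}
Let $\bar\cK$ be an algebraic closure of $\cK$, with valuation $\val$ such that $\val t_0=1$. Put $W=W_M(\bar\cK)$. For $x=\sum_{i<M}p^i[x_i]\in W$ set
$$\deg x=\max_i(-\val x_i),\qquad W_{\le d}=\{x\mid\deg x\le d\}.$$
Then $W_{\le0}$ is the ring of Witt vectors of the valuation ring, and its quotient by the elements of negative degree is $W_M(\bar k)$. If $\val z=-d$ then $W_{\le d}=[z]W_{\le0}$.

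For $x\in L_W$ let $\deg x\in\Q\cup\{-\infty\}$ be the least $d$ with $x\in L\otimes W_{\le d}$. It can be computed coordinatewise after writing $L$ as a sum of cyclic groups. The degree is ultrametric, $\deg[x,y]\le\deg x+\deg y$, and $\deg\sigma x=p\deg x$. The degree of a Laurent series $\sum x_at^{-a}$ in $t^{1/p^n}$ with $x_a\in L_{W(k)}$ is the largest $a$ with $x_a\ne0$.

For $c>0$ put
$$R(c,d)=\sum_{1\le s<p}C_s(L)\otimes W_{\le d+(s-1)c}\,,\qquad R(c)=R(c,c).$$
The module $R(c,d)$ contains all elements of degree $\le d$, and its elements have degree $\le d+(p-2)c$. If it contains a polynomial in $t^{-1}$, then it contains each of its monomials, as one sees by reducing modulo each $C_{s+1}(L)$. We have $[R(c),R(c,d)]\subset R(c,d)$. Hence $R(c)$ is a group under $\circ$, and it acts on $R(c,d)$ by $\Ad(x)y=x\circ y\circ(-x)$. In particular,
\begin{equation}\label{E1.2}
\deg\Ad(x)y\le\deg y+(p-2)c\qquad\text{for }x\in R(c),\ y\in L_W.
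\end{equation}

\subsection{The elements $B$, $u$ and $\cF_N$}\label{S1.3}
Put $\kappa_x=\sum_{j=0}^{p-2}(\ad x)^j/(j+1)!$. For $\epsilon^2=0$, the usual formula for the derivative of the exponential reads
\begin{equation}\label{E1.3}
(x+\epsilon y)\circ(-x)=\epsilon\,\kappa_x y,\qquad(-x)\circ(x+\epsilon y)=\epsilon\,\kappa_{-x}y.
\end{equation}
For a derivation $\partial$ of the coefficient ring put $\ell_\partial(x)=\kappa_x(\partial x)$. Applying the automorphism $1+\epsilon\partial$ to $x\circ y$ gives
$$\ell_\partial(x\circ y)=\ell_\partial(x)+\Ad(x)\ell_\partial(y).$$

Let $\theta$ be the derivation $t\,d/dt$ of $O_{sep}$. It satisfies $\theta\sigma=p\sigma\theta$.

\begin{definition}
$B=\ell_\theta(f)$, \ $u=\Ad(-f)B$, \ $\omega=\ell_\theta(-e)$, \ $\Phi=\Ad(-e)\,\sigma$.
\end{definition}

Applying $\ell_\theta$ to $\sigma f=e\circ f$ we get
\begin{equation}\label{E1.4}
p\sigma B=\ell_\theta(e)+\Ad(e)B,
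\end{equation}
that is, $B=\omega+p\Phi B$. So $B=\sum_{n<M}p^n\Phi^n\omega$ is a polynomial in $t^{-1}$. For $N\ge0$ put
\begin{equation}\label{E1.5}
\cF_N=\sigma^{-N}\Phi^NB=\Ad(-\sigma^{-N}e)\cdots\Ad(-\sigma^{-1}e)B,
\end{equation}
and write $\cF_N=\sum_\gamma\cF_{\gamma,-N}\,t^{-\gamma}$, where $\gamma\in p^{-N}\Z$. Since $\Phi=\Ad(f)\,\sigma\Ad(-f)$, we have
\begin{equation}\label{E1.6}
\cF_N=\Ad(\sigma^{-N}f)\,u,\qquad\text{hence}\qquad\lim_{N\to\infty}\deg\cF_N=\deg u.
\end{equation}
The limit follows from \eqref{E1.2}, because for any $c>0$ we have $\pm\sigma^{-N}f\in R(c)$ once $N$ is large.

\begin{remark}
The $\cF_{\gamma,-N}$ are the elements $\cF^0_{\gamma,-N}$ of \cite[Sect.\,4.3]{Ab6}. Those are defined when the truncated exponential has the form
$$\texp(e)=1+\sum_{\bar a}\eta(\bar a)\,t^{-|\bar a|}D_{a_10}\cdots D_{a_s0},\qquad|\bar a|=a_1+\dots+a_s.$$
To compare them, adjoin $\theta$ to the Lie algebra by setting $[\theta,x]=\theta x$, and let the enveloping algebra of $\cN$ act on the right by brackets. Then $\texp(e)$ sends $x$ to $\Ad(-e)x$ and $\theta$ to $\theta-\omega$. Therefore
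\begin{align*}
\Ad(-e)x&=x+\sum\eta(\bar a)\,t^{-|\bar a|}[x,D_{a_10},\dots,D_{a_s0}],\\
\omega&=\sum a_1\eta(\bar a)\,t^{-|\bar a|}[D_{a_10},\dots,D_{a_s0}].
\end{align*}
Substitution into $\cF_N=\sum_np^n\Ad(-\sigma^{-N}e)\cdots\Ad(-\sigma^{n-1}e)\,\sigma^n\omega$ gives Abrashkin's formula
$$\cF_{\gamma,-N}=\sum a_1p^{n_1}\eta(\bar a,\bar n)[D_{a_1n_1},\dots,D_{a_sn_s}].$$
Here $n_1\ge0$, $n_1\ge\dots\ge n_s\ge-N$ and $\sum a_ip^{n_i}=\gamma$. The constant $\eta(\bar a,\bar n)$ is the product of the $\sigma^n\eta\big((a_i)_{n_i=n}\big)$ over the values $n$ taken by the $n_i$.
\end{remark}

\subsection{Weights}\label{S1.4}
Fix $c>0$ and ideals $L=L(1)\supset L(2)\supset\cdots$ with $[L(i),L(j)]\subset L(i+j)$.

\begin{definition}
For $j\ge0$, $P_j$ is the module of finite sums $\sum_{a\ge0}x_at^{-a}$, with $a\in\Z[1/p]$ and $x_a\in L_{W(k)}$, such that for all $a$, all $0\le s\le j$ and all integers $i_1,\dots,i_s\ge0$,
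$$a\ge c\,(p^{-i_1}+\dots+p^{-i_s})\quad\Longrightarrow\quad p^{i_1+\dots+i_s}x_a\in L(s+1)_{W(k)}.$$
\end{definition}

For $j=0$ there is no condition.

\begin{Lem}\label{L1.1}
$[P_{j-1},P_{j-1}]\subset P_j$ for all $j\ge1$. In particular, $P=\bigcap_jP_j$ is a Lie algebra.
\end{Lem}

\begin{proof}
Let $xt^{-a},yt^{-b}\in P_{j-1}$ and $a+b\ge c(p^{-i_1}+\dots+p^{-i_s})$, where $1\le s\le j$. Take the largest $r$ in $[0,s-1]$ with $a\ge c(p^{-i_1}+\dots+p^{-i_r})$. Then $b\ge c(p^{-i_{r+2}}+\dots+p^{-i_s})$. So $p^{i_1+\dots+i_r}x\in L(r+1)_{W(k)}$ and $p^{i_{r+2}+\dots+i_s}y\in L(s-r)_{W(k)}$. The bracket of these two elements lies in $L(s+1)_{W(k)}$.
\end{proof}

\begin{Prop}\label{P1.2}
Suppose $\deg u<c$, and take $L(s)=C_s(L)$. Then $P$ contains $B$, $p\sigma B$ and all $t^{-a}D_{an}$. Moreover, $e\in P\subset R(c)$ and $f\in R(c/p)$.
\end{Prop}

\begin{proof}
By \eqref{E1.6} we can fix $N$ with $\deg\cF_N<c$. Assume that the listed elements lie in $P_{j-1}$. Then so do $\cN$ and all $\sigma^{-i}e$ with $i\ge0$. By Lemma \ref{L1.1} we may drop all brackets in \eqref{E1.5} and \eqref{E1.4} modulo $P_j$. This gives
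$$B\equiv\cF_N,\qquad B-p\sigma B\equiv\sum_aa\,t^{-a}D_{a0}\qquad\bmod P_j.$$

Write $B=\sum B_at^{-a}$. We show that $B_at^{-a}\in P_j$ by descending induction on the integer $a$. For $a\ge c$ this follows from the first congruence, and for $a=0$ it is trivial. Let $0<a<c$. Since $B_{pa}t^{-pa}\in P_j$, the second congruence gives $p\sigma(B_a)t^{-pa}\in P_j$. Suppose $a\ge c\sum_{l\le s}p^{-i_l}$ with $1\le s\le j$. Then all $i_l\ge1$ and $pa\ge c\sum_lp^{-(i_l-1)}$. Hence $p^{1-s+\sum i_l}B_a\in C_{s+1}(L)_{W(k)}$, which is enough because $s\ge1$.

Thus $B\in P_j$, and so $p\sigma B+\sum at^{-a}D_{a0}\in P_j$. The exponents in the first summand are divisible by $p$ and those in the second are not. So both summands lie in $P_j$, and then so do all $t^{-a}D_{an}$. This proves the first assertion, and $e\in P$ follows.

Taking all $i_l=0$ shows that $P\subset R(c)$. Finally, $f=\sigma^{-1}e\circ\dots\circ\sigma^{-n}e\circ\sigma^{-n}f$, and for large $n$ every factor lies in $R(c/p)$.
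\end{proof}

\section{Relation to ramification}\label{S2}

\subsection{The largest break}

\begin{Thm}\label{T2.1}
For every finite quotient $L$ of $\cL$ and every $v>0$,
$$L^{(v)}=0\iff\deg u<v.$$
\end{Thm}

The proof occupies Sections \ref{S2.2}--\ref{S2.4}.

\subsection{The criterion}\label{S2.2}
By \'etaleness, the map $x(t)\mapsto x(t(1+Z))$ on $O$ extends uniquely to a ring homomorphism $T:O_{sep}\to O_{sep}[[Z]]$ with $Tx\equiv x\bmod Z$. Call a series $\sum x_nZ^n$ \emph{$v$-convergent} if $\deg x_n-nv\to-\infty$. The $v$-convergent series form a subring $\Lambda$ of $W[[Z]]$ containing $T(O)$. For $m\le M$, $\Lambda/p^m$ is the analogous ring over $W_m(\bar\cK)$.

\begin{Prop}\label{P2.2}
$L^{(v)}=0$ if and only if $Tf$ is $v$-convergent.
\end{Prop}

\begin{proof}
Let $\cE$ be the field of definition of $f$, a finite Galois $p$-extension of $\cK$. The elements $x\in\cE$ with $Tx\in\Lambda/p$ form a $\cK$-subalgebra, hence a subfield $\cE'$. By \'etaleness $T(O(\cE'))\subset\Lambda$. Conversely, if $x\in O(\cE)/p^m$ and $Tx\in\Lambda/p^m$, then $x\in O(\cE')/p^m$: subtract a lift to $O(\cE')$ of $x\bmod p$, divide by $p$, and use induction on $m$. Applying this to the coordinates of $f$, we see that $Tf$ is $v$-convergent if and only if $\cE'=\cE$.

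Write $\cE=k'((\pi))$. The map $T$ is the identity on $k'$, so $\cE'=\cE$ if $\cE/\cK$ is unramified. Suppose that the inertia group $\Gamma_0$ is non-trivial, and put $y_\tau=\tau\pi/\pi-1$ for $\tau\in\Gamma_0$. Among the $y_\tau$ with $\tau\ne1$ choose one of largest valuation, call it $\lambda$, and put $\rho=\lambda\prod_{\tau\ne1}y_\tau$. The Herbrand function of $\cE/\cK$ is $x\mapsto\sum_{\tau\in\Gamma_0}\min(\val y_\tau,\,x/|\Gamma_0|)$, cf.\,\cite[Ch.\,IV, \S3, Lemma 3]{Se}. So the largest upper break is $\val\rho$. It remains to show that $T\pi$ is $v$-convergent exactly when $v>\val\rho$.

Write $t_0=\Psi(\pi)$ with $\Psi\in k'[[x]]$. By Weierstrass preparation, $\Psi(x)-t_0$ is a unit times $\prod_{\tau\in\Gamma_0}(x-\tau\pi)$. So the equation $\Psi(\pi(1+\lambda Y))=t_0(1+Z)$ reads
$$Z/\rho=\varepsilon(Y)\,Y\prod_{\tau\ne1}(1-\lambda Y/y_\tau),$$
where $\varepsilon$ has integral coefficients and reduces to a non-zero constant. The right side is integral, has a unit as its linear coefficient, and reduces to a polynomial of degree $\ge2$. Hence the solution $Y$ is an integral power series in $Z/\rho$ whose reduction is not a polynomial. Such a series is $v$-convergent exactly when $v>\val\rho$. Finally, $T\pi=\pi(1+\lambda Y)$ by the uniqueness of $T$.
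\end{proof}

\subsection{Taylor coefficients}\label{S2.3}
Let $\phi$ be the endomorphism of $W[[Z]]$ that acts by $\sigma$ on $W$ and sends $Z$ to $Z^p$. Put
$$h=Tf\circ(-f),\qquad g=(-f)\circ Tf=\Ad(-f)h,\qquad H=\phi g\circ(-g).$$
These series have no constant term. We write $h_n$, $g_n$, $H_n$ for their coefficients.

\begin{Lem}\label{L2.3}
We have $h_1=B$. For each $n\ge1$, $n!\,h_n$ is a $\Z_{(p)}$-linear combination of commutators $[\theta^{i_1}B,\dots,\theta^{i_s}B]$ with $1\le s<p$ and $\sum_l(i_l+1)\le n$.
\end{Lem}

\begin{proof}
Let $\partial=(1+Z)\,d/dZ$. Then $\partial T=T\theta$, so $\ell_\partial(h)=TB$ and $\partial h=\kappa_h^{-1}(TB)$. Here $\kappa_h^{-1}$ is a polynomial in $\ad h$ over $\Z_{(p)}$ with constant term $1$. Give $h$ the weight $0$ and $T\theta^iB$ the weight $i+1$. By induction, $\partial^nh$ is a combination of commutators of weight $n$ in these elements. Now evaluate $\partial(\partial-1)\cdots(\partial-n+1)h$ at $Z=0$, where $h$ vanishes. The result is $n!\,h_n$.
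\end{proof}

\begin{Prop}\label{P2.4}
Suppose $\mu>0$ and $\deg u\le\mu$. Then $H_1=-u$, and $\deg H_n<n\mu$ for all $n\ge2$.
\end{Prop}

\begin{proof}
Choose $c$ with $\mu<c<p\mu/(p-1)$ and apply Proposition \ref{P1.2}.
\medskip

a) \emph{The case $n<p$.} Here $H_n=-g_n=-\Ad(-f)h_n$, so $H_1=-u$. Since $f\in R(c/p)$, the module $R(c/p,\mu)$ contains $B=\Ad(f)u$. It therefore contains the monomials of $B$, hence all $\theta^iB$, hence all $\Ad(-f)\theta^iB$. Thus
$$\deg\Ad(-f)\theta^iB\le\mu+(p-2)c/p<2\mu.$$
Let $2\le n<p$ and apply $\Ad(-f)$ to a commutator from Lemma \ref{L2.3}. If all $i_l=0$, the result is $u$ or $0$. Otherwise its degree is less than $\sum_l(i_l+1)\mu$. In both cases the degree is less than $n\mu$, and $n!$ is a unit.
\medskip

b) \emph{The case $n\ge p$.} It suffices to show that $H\in R(c)[[Z]]$, because then $\deg H_n\le(p-1)c<p\mu$. From $T\sigma f=Te\circ Tf$ we get
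$$H=(-\sigma f)\circ Q\circ Te\circ f,\qquad\text{where }Q=\phi Tf\circ(-T\sigma f).$$
The factors $\sigma f$, $Te$ and $f$ lie in $R(c)[[Z]]$, so only $Q$ has to be examined. (If $M=1$ then $Q=0$.)

Write $(1+Z^p)(1+Z)^{-p}=1+p\Delta$ with $\Delta\in\Z[[Z]]$. Consider the ring endomorphism
$$\psi:\sum x_mZ^m\mapsto\sum T(\sigma x_m)(p\Delta)^m$$
of $O_{sep}[[Z]]$. The homomorphisms $\psi T$ and $\phi T$ agree on $O$, where both send $t$ to $t^p(1+Z^p)$. They also agree modulo $p$, where both are $x\mapsto(Tx)^p$. So they are equal by \'etaleness, and
$$Q=\psi(h)=\sum_mT(p^m\sigma h_m)\,\Delta^m.$$
The number $p^m/m!$ is divisible by $p^{\min(m,p-1)}$ in $\Z_{(p)}$, because $v_p(m!)\le(m-1)/(p-1)\le m-p+1$ for $m\ge p$. By Lemma \ref{L2.3}, $p^m\sigma h_m$ is therefore a combination of commutators of the elements $p\sigma(\theta^iB)$. These lie in $P$, since their monomials are integer multiples of those of $p\sigma B$. Finally, $T$ multiplies each monomial by a power of $1+Z$. Hence $Q\in P[[Z]]\subset R(c)[[Z]]$.
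\end{proof}

\subsection{The proof of Theorem \ref{T2.1}}\label{S2.4}
Let $\mu>0$ be rational with $\deg u\le\mu$. Substitute $Z=[z]X$ with $\val z=\mu$, so that $\phi X=X^p$. By Proposition \ref{P2.4}, $H$ becomes a series over $L\otimes W_{\le0}$. Its reduction to $L\otimes W_M(\bar k)[[X]]$ is $-\bar uX$, where $\bar u$ is the reduction of $[z]u$. Iterating $g=(-H)\circ\phi g$ gives the $X$-adically convergent product
$$g=(-H)\circ(-\phi H)\circ(-\phi^2H)\circ\cdots.$$
Hence $\deg g_n\le n\mu$ for all $n$, and $g$ reduces to
$$\bar g=(\bar uX)\circ(\sigma(\bar u)X^p)\circ(\sigma^2(\bar u)X^{p^2})\circ\cdots.$$

If $\deg u<v$, take $\mu<v$. Then $g$ is $v$-convergent.

If $\deg u\ge v$, take $\mu=\deg u$. Then $\bar u\ne0$. Let $s$ be maximal with $\bar u\in C_s(L)_{W(\bar k)}$. Modulo $C_{s+1}(L)$ we have $\bar g\equiv\sum_i\sigma^i(\bar u)X^{p^i}$, with all terms non-zero. So $\deg g_n=n\mu\ge nv$ for infinitely many $n$, and $g$ is not $v$-convergent.

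Since $Tf=f\circ g$, the theorem follows from Proposition \ref{P2.2}.\qed

\section{Generators of the ideal $\cL^{(v_0)}$}\label{S3}

\subsection{Lie algebra $\bL$}\label{S3.1}
As in \cite{Ab6}, let $U(s,m)$ be the minimum of $p^{-i_1}+\dots+p^{-i_s}$ over integers $i_l\ge0$ with sum $m$. Let $\cL=\cL(1)\supset\cL(2)\supset\cdots$ be the least filtration by closed ideals such that $[\cL(i),\cL(j)]\subset\cL(i+j)$ and
$$a\ge v_0U(s,m)\quad\Longrightarrow\quad p^mD_{an}\in\cL(s+1)_{W(k)}.$$
Put $\bL=\cL/\cL(p)$. This algebra is finite, because $D_{an}$ vanishes in it for $a\ge(p-1)v_0$. Let $I$ be the image of $\cL^{(v_0)}$ in $\bL$.

Let $\cA$ be the set of sums $a_1p^{n_1}+\dots+a_sp^{n_s}$ with $1\le s<p$ and with integers $0\le a_i<(p-1)v_0$, $0\le n_1<M$, $n_i\le n_1$. Over $\bL$, all exponents $\gamma$ occurring in $\cF_N$ belong to $\cA$. Each summand $a_ip^{n_i}$ takes only finitely many values above any positive bound. So every sequence in $\cA$ has a non-increasing subsequence, and $\cA\cap[0,v_0)$ has a largest element. Fix any $\beta$ such that
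\begin{equation}\label{E3.1}
\max\big(\cA\cap[0,v_0)\big)<\beta<v_0.
\end{equation}

\begin{Prop}\label{P3.1}
$\cL(p)\subset\cL^{(v_0)}$. If $L^{(v_0)}=0$, then $\deg u<\beta$.
\end{Prop}

\begin{proof}
Let $L^{(v_0)}=0$. By Theorem \ref{T2.1}, Proposition \ref{P1.2} applies with $c=v_0$. It shows that the lower central series of $L$ satisfies the conditions defining the $\cL(w)$. So $\cL(p)$ maps into $C_p(L)=0$. This holds for every finite quotient of $\cL/\cL^{(v_0)}$, which proves the inclusion. The second assertion follows from \eqref{E1.6} and \eqref{E3.1}, since $\deg\cF_N\in\cA\cup\{-\infty\}$.
\end{proof}

Let $L$ be a quotient of $\bL$ in which the image of $I$ is central. Propositions \ref{P3.1} and \ref{P1.2}, applied to $L/L^{(v_0)}$, show that up to central summands from $L^{(v_0)}_W$,
\begin{equation}\label{E3.2}
\deg u<\beta,\qquad e,B\in R(\beta),\qquad f\in R(\beta/p).
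\end{equation}

\subsection{Explicit generators}

\begin{Thm}\label{T3.2}
For each $\gamma\ge v_0$ choose an integer $N=N(\gamma)\ge0$ with
\begin{equation}\label{E3.3}
p^{N+1}(\gamma-\beta)\ge(p-2)\beta.
\end{equation}
Then the elements $\cF_{\gamma,-N(\gamma)}$ generate $I$. The class $\cF^\gamma$ of $\cF_{\gamma,-N(\gamma)}$ modulo $[I,\bL]$ does not depend on the choice of $N(\gamma)$.
\end{Thm}

\begin{proof}
Work in $L=\bL/[I,\bL]$. Write $u=u_0+u_1$ with $\deg u_0<\beta$ and $u_1\in L^{(v_0)}_W$. By \eqref{E1.6}, $\cF_N=u_1+\Ad(\sigma^{-N}f)u_0$. So \eqref{E3.2} and \eqref{E1.2} give
$$\deg(\cF_N-u_1)<\beta+(p-2)\beta/p^{N+1}.$$
Under \eqref{E3.3} this degree is less than $\gamma$. Hence $\cF_{\gamma,-N}$ vanishes modulo $I$, and its image in $L_{W(k)}$ is independent of $N$.

Let $I'\subset I$ be the ideal generated by the chosen elements. Over $\bL/(I'+[I,\bL])$ we have $\deg\cF_N<\beta$ for all large $N$, so $\deg u<v_0$. By Theorem \ref{T2.1}, $I\subset I'+[I,\bL]$. Since $\bL$ is nilpotent, $I=I'$.
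\end{proof}

\section{The ideal $\cL^{[v_0]}$}\label{S4}

In Sections \ref{S4.1} and \ref{S4.2} we recall the definition of $\cL^{[v_0]}$ from \cite[Sect.\,2]{Ab6}.

\subsection{Parameters}\label{S4.1}
Let $A$ be the set of sums of at most $(p-1)(p-2)+1$ terms $a_ip^{n_i}$, with integers $0\le a_i<(p-1)v_0$ and $n_i\le n_1=0$. Let $\cY$ be the set of sums $y=p^{m_1}+\dots+p^{m_s}$ with $1\le s<p$, all $m_i\le0$ and $m_1>-M$. Write $\ch y=s$.

The construction depends on $q=p^{N^*}$, $N^*\ge1$, and on a positive integer $b^*$ prime to $p$. Put $r^*=b^*/(q-1)$ and $\beta=b^*/q$. Conditions C2 and C3 of \cite{Ab6} require that $\beta<v_0$ and that, for all $\alpha\in A$,
\begin{align}
&q\,|\alpha-r^*y|\ge2(p-1)r^*&&(y\in\cY),\label{E4.1}\\
&\alpha<v_0U(s,m)\ \Longrightarrow\ \alpha<\beta U(s,m)&&(1\le s<p,\ 0\le m<M).\label{E4.2}
\end{align}
Each $\gamma\in\cA$ equals $p^m\alpha$ with $\alpha\in A$ and $0\le m<M$, and $U(1,m)=p^{-m}\in\cY$. So $\beta$ satisfies \eqref{E3.1}. Since $q\alpha-b^*y=q(\alpha-r^*y)+r^*y$ and $y\le p-1$, condition \eqref{E4.1} gives
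\begin{equation}\label{E4.3}
|q\alpha-b^*y|>(p-1)\beta,\qquad|q\gamma-b^*|>(p-1)\beta\quad(\gamma\in\cA).
\end{equation}

Let $\fB$ be the set of integers
$$\iota=p^{m+M-1}(q\alpha-b^*y),\qquad 0<\iota\le p^{M-1}(p-1)b^*,$$
where $m\ge0$, $\alpha\in A$ and $y\in\cY$ satisfy three conditions:

-- no negative power of $p$ occurs in the sums $p^m\alpha$ and $p^{m+M-1}y$;

-- these two integers are not both divisible by $p$;

-- $\alpha$ has at most $(p-2)\ch y+1$ terms.

\noindent Put $\ch\iota=\ch y$. In the notation of \cite{Ab6}, $\fB=\{\iota\in\mathfrak A^+(p)\mid\ch\iota\ge1\}$.

\subsection{Statement of the main result}\label{S4.2}
Let $O_1=W_M(k)((t_1))$. In the definition of $\cL^{[v_0]}$ the element $t_1$ serves only as a variable, so we may embed $O_1$ in $W$ by $t_1^{qp^{M-1}}=t$. The definition involves the following data.
\medskip

a) A Lie $\Z/p^M$-algebra $\bL^\dag$ of class $<p$ and an epimorphism $\bV:\bL^\dag\to\bL$. Over $W(k)$ the algebra is generated by elements $D^\dag_{\iota n}=\sigma^nD^\dag_{\iota0}$ of two kinds. For the first kind, $\iota=qp^{M-1}a$ with $a<(p-1)v_0$, and $\bV D^\dag_{\iota n}=D_{an}$. For the second kind, $\iota\in\fB$ and $\bV D^\dag_{\iota n}=0$.
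\medskip

b) An element $e^\dag\in\bL^\dag_{O_1}$ such that $\bV e^\dag=e$ and $e^\dag\equiv\sum_\iota t_1^{-\iota}D^\dag_{\iota0}$ modulo commutators.
\medskip

c) A deformation $\Omega_\epsilon$ of the coefficients, where $\epsilon$ is a variable. It multiplies $t_1^{-\iota}$, for $\iota=p^{m+M-1}(q\alpha-b^*y)$, by $\texp(\epsilon\,p^m\alpha S)$, where
$$S=\sum_{0\le n<M}p^n\,t^{\beta/p^n}.$$
In particular (this is the case $y=0$), it multiplies $t^{-a}$ by $\texp(\epsilon aS)$.
\medskip

d) A derivation $B^\dag$ of $\bL^\dag$ that kills the generators of the first kind and is defined by the relation
\begin{equation}\label{E4.4}
\Omega_\epsilon(e^\dag)\equiv\sigma(c_\epsilon)\circ\texp(\epsilon B^\dag)(e^\dag)\circ(-c_\epsilon),\qquad c_\epsilon\in\epsilon\bL^\dag_{O_1}[\epsilon].
\end{equation}
The congruence is taken modulo a submodule denoted by $\bar\cN^\dag(p-1)$ in \cite{Ab6}. By its definition, $\bV$ maps this submodule into the $W(k)[[t_1]]$-module $\cM\subset\bL_{O_1}$ generated by the elements
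$$p^mt^\nu[D_{a_1n_1},\dots,D_{a_sn_s}]\qquad\text{with}\quad\nu+|\bar a|\ge\beta U(p-1,m).$$

\begin{definition}
$J$ is the ideal of $\bL$ generated by $\bV B^\dag(\Ker\bV)$, and $\cL^{[v_0]}$ is its preimage in $\cL$.
\end{definition}

\begin{Thm}\label{T4.1}
For any data {\rm a)--d)}, we have $\cL^{(v_0)}=\cL^{[v_0]}$.
\end{Thm}

This contains \cite[Theorem 3.1]{Ab6}. By Proposition \ref{P3.1}, it amounts to the equality $I=J$.

\subsection{Two lemmas}
In this subsection and the next, $L=\bL/[I+J,\bL]$. For $z,z'\in L_{O_1}$ write $z\sim z'$ if $z-z'\in(\Phi-1)L_{O_1}$. Thus $z\sim\Phi z$, and $z\sim0$ if $\Phi^nz\to0$. On central elements $\Phi=\sigma$.

\begin{Lem}\label{L4.2}
{\rm a)} If $\deg z<-(p-1)\beta/p$, then $z\sim0$.

{\rm b)} If $z$ lies in the image of $\cM$, then $z\sim0$.

{\rm c)} Let $z=\sum z_jt^{-j}$ be a finite sum with central coefficients, taken over integers $j>(p-1)\beta$ prime to $p$. If $z\sim0$, then $z=0$.
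\end{Lem}

\begin{proof}
By \eqref{E3.2} and \eqref{E1.2}, $\Ad(\pm e)$ raises degrees by at most $(p-2)\beta$.

a) We have $\deg\Phi z\le p\deg z+(p-2)\beta$. Since $(p-1)/p>(p-2)/(p-1)$, it follows that $\deg\Phi^nz\to-\infty$.

b) Apply Lemma \ref{L1.1} to $\bL$, with $c=v_0$ and the filtration induced by the $\cL(w)$. It gives $\cN\subset P$. Together with \eqref{E4.2}, this shows that over $\bL$,
\begin{equation}\label{E4.5}
p^m[D_{a_1n_1},\dots,D_{a_sn_s}]\ne0\quad\Longrightarrow\quad|\bar a|<\beta U(p-1,m).
\end{equation}
So the non-zero generators of $\cM$ have $\nu>0$, and $\sigma\cM\subset t_1\cM$. Since $[\cN,\cM]\subset\cM$, we obtain $\Phi^n\cM\subset t_1^n\cM$.

c) Let $x=\Phi x-z$. If the exponents of $x$ lie in $p^{-n}\Z$ with $n\ge1$, this equation shows that they lie in $p^{1-n}\Z$. Hence they are integers. Suppose $z\ne0$, put $d=\deg x$, and rewrite the equation as $z=\sigma x-\Ad(e)x$. If $pd>d+(p-2)\beta$, then $\deg z=pd$ is divisible by $p$. Otherwise $d<\beta$ and $\deg z\le d+(p-2)\beta<(p-1)\beta$. Both cases contradict the form of $z$.
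\end{proof}

\begin{Lem}\label{L4.3}
The prime-to-$p$ parts $\iota^*$ of the numbers $\iota\in\fB$ are pairwise distinct and exceed $(p-1)\beta$.
\end{Lem}

\begin{proof}
The upper bound for $\iota$ and \eqref{E4.3} give $p^m<q$. So the integer $Y=p^{m+M-1}y$ satisfies
$$0<Y<p^{m+M}\le qp^{M-1},\qquad\iota\equiv-b^*Y\ \bmod qp^{M-1}.$$
Hence $v_p(\iota)=v_p(Y)\le m+M-1$, and $\iota^*\ge q\alpha-b^*y>(p-1)\beta$. We also see that $\iota$ determines $Y$ and $p^m\alpha$, whether or not $p$ divides both. Now let $\iota$ and $p^j\iota$ belong to $\fB$, with $j\ge0$. Then $p^j\iota$ has the presentation $(m+j,\alpha,y)$, so both of its integers are divisible by $p^j$. Therefore $j=0$.
\end{proof}

\subsection{The proof of Theorem \ref{T4.1}}
Put $V_\iota=\bV B^\dag(D^\dag_{\iota0})\in J_{W(k)}$ for $\iota\in\fB$. By the Leibniz rule, the whole image of $\bV B^\dag$ lies in the ideal generated by the $V_\iota$. So the $V_\iota$ generate $J$, and $\bV B^\dag$ maps commutators into $[J,\bL]$. Over $L$ we thus get a central element
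$$V:=\bV B^\dag(e^\dag)=\sum_{\iota\in\fB}t_1^{-\iota}V_\iota.$$

Apply $\bV$ to \eqref{E4.4} and reduce modulo $\epsilon^2$. For some $x\in L_{O_1}$ and some $z$ in the image of $\cM$, we obtain
$$e-\epsilon S\theta e+\epsilon z=(\epsilon\sigma x)\circ(e+\epsilon V)\circ(-\epsilon x).$$
Compose on the left with $-e$. By \eqref{E1.3}, $S\omega+\kappa_{-e}z=\Phi x+V-x$. Hence $V\sim S\omega$ by Lemma \ref{L4.2}b).

Apply $\Phi^n$ to the $n$-th term of $S\omega$, and then apply $\Phi^N$ with $N=N^*-1$:
$$S\omega\ \sim\ t^\beta\sum_np^n\Phi^n\omega\ =\ t^\beta B\ \sim\ \sigma^N(t^\beta\cF_N)\ =\ \sum_{\gamma}t^{(b^*-q\gamma)/p}\,\sigma^N\cF_{\gamma,-N}.$$
Here $\gamma$ runs over $\cA\cap p^{-N}\Z$. By \eqref{E3.1}, \eqref{E4.3} and Lemma \ref{L4.2}a), the terms with $\gamma<v_0$ may be dropped. For $\gamma\ge v_0$, the number $q\gamma-b^*$ is an integer prime to $p$ and greater than $(p-1)\beta$. In particular \eqref{E3.3} holds, so $\cF_{\gamma,-N}=\cF^\gamma$ is central. Shifting each central term by a power of $\sigma$, we arrive at
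$$\sum_{\iota\in\fB}t^{-\iota^*}\sigma^{n(\iota)}V_\iota\ \sim\ \sum_{\gamma\ge v_0}t^{-(q\gamma-b^*)}\sigma^{N^*}\cF^\gamma$$
for suitable $n(\iota)\in\Z$.

By Lemmas \ref{L4.2}c) and \ref{L4.3}, the two sides are equal term by term. So, up to powers of $\sigma$, the non-zero $V_\iota$ and the non-zero $\cF^\gamma$ are the same elements of $L_{W(k)}$. By Theorem \ref{T3.2}, $I$ and $J$ have the same image in $L$, that is,
$$I+J=I+[I+J,\bL]=J+[I+J,\bL].$$
Since $\bL$ is nilpotent, $I=I+J=J$.\qed

\subsection{The two systems of generators from \cite{Ab6}}
For $\iota\in\fB$ with $\ch\iota=1$ put $\gamma(\iota)=\alpha/y$. Then $\gamma(\iota)>\beta$, so $\gamma(\iota)\ge v_0$ by \eqref{E4.2}. For $N<0$ put $\cF_N=(p\sigma)^{-N}B$, which agrees with the explicit formula in Section \ref{S1.3}. Parts a) and b) below are Theorems 4.9 and 4.1 of \cite{Ab6}. The integers $N(\iota)$ allowed in b) are exactly the numbers $M(\iota)+m_\iota$ allowed there.

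\begin{Cor}
The ideal $I=J$ is generated by each of the following families:

{\rm a)} all $\cF_{\gamma,-(N^*-1)}$ with $\gamma\ge v_0$;

{\rm b)} all $\cF_{\gamma(\iota),-N(\iota)}$ with $\iota\in\fB$ and $\ch\iota=1$, where $N(\iota)$ is any integer such that $p^{N(\iota)+1}(\gamma(\iota)-\beta)>(p-1)\beta$.
\end{Cor}

\begin{proof}
Part a) follows from Theorem \ref{T3.2} and \eqref{E4.3}, since only $\gamma\in\cA$ contribute.

For b), work in $\bL/[I,\bL]$. We claim that $\cF_{\gamma,-N}=\cF^\gamma$ whenever $\gamma\ge v_0$ and $p^{N+1}(\gamma-\beta)>(p-1)\beta$. For $N\ge0$ this is Theorem \ref{T3.2}. For $N<0$, note that $\deg(B-p\sigma B)\le(p-1)\beta$ by \eqref{E1.4}, \eqref{E3.2} and \eqref{E4.5}. Hence $\deg(B-\cF_N)\le p^{-N-1}(p-1)\beta<\gamma$, and $\cF_{\gamma,-N}=\cF_{\gamma,0}=\cF^\gamma$.

It remains to show that every $\gamma\ge v_0$ with $\cF^\gamma\ne0$ is some $\gamma(\iota)$. Take the least $N$ allowed in the claim, so that $p^N(\gamma-\beta)\le(p-1)\beta$. Since $\cF_{\gamma,-N}\ne0$, we can write $\gamma=\sum_{i\le s}a_ip^{n_i}$ as in the definition of $\cA$, with all $a_i\ne0$ and $n_1\ge\dots\ge n_s\ge-N$. Choose such an expression with $n_s$ maximal. Then $n_s=M-1$ or $p\nmid p^{-n_s}\gamma$, because otherwise the terms with $n_i=n_s$ could be merged into a single term $a'p^{n_s+1}$. So $m=n_1-n_s$, $\alpha=p^{-n_1}\gamma$ and $y=p^{-n_1}$ define an element $\iota=p^{M-1-n_s}(q\gamma-b^*)$ of $\fB$ with $\ch\iota=1$ and $\gamma(\iota)=\gamma$.
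\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} {\sc A.\,Abbes, T.\,Saito}, \textit{Ramification of local fields with imperfect residue fields}, Amer. J. Math. {\bf 124} (2002), 879--920.

\bibitem{Ab1} {\sc V.\,Abrashkin}, \textit{Ramification filtration of the Galois group of a local field}, Amer. Math. Soc. Transl. Ser. 2, {\bf 166} (1995), 35--100.

\bibitem{Ab2} {\sc V.\,Abrashkin}, \textit{Ramification filtration of the Galois group of a local field. II}, Proc. Steklov Inst. Math. {\bf 208} (1995), 18--69.

\bibitem{Ab3} {\sc V.\,Abrashkin}, \textit{Ramification filtration of the Galois group of a local field. III}, Izv. Math. {\bf 62} (1998), no.\,5, 857--900.

\bibitem{Ab4} {\sc V.\,Abrashkin}, \textit{Ramification filtration via deformations}, Sb. Math. {\bf 212} (2021), no.\,2, 135--169.

\bibitem{Ab5} {\sc V.\,Abrashkin}, \textit{Ramification filtration and differential forms}, Izv. Math. {\bf 87} (2023), no.\,3, 421--438; arXiv:2105.11968.

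\bibitem{Ab6} {\sc V.\,Abrashkin}, \textit{Ramification filtration via deformations, II}, arXiv:2402.04053, version dated 21 May 2025. (``Theorem 4.9'' refers to the theorem of its Section 4.8.)

\bibitem{De} {\sc P.\,Deligne}, \textit{Les corps locaux de caract\'eristique $p$, limites de corps locaux de caract\'eristique $0$}, in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 119--157.

\bibitem{GS} {\sc F.\,Gundlach, B.\,Seguin}, \textit{Counting two-step nilpotent wildly ramified extensions of function fields}, arXiv:2502.18207.

\bibitem{Im} {\sc K.\,Imai}, \textit{Ramification groups of Galois extensions over local fields of positive characteristic with Galois group isomorphic to the group of unitriangular matrices}, arXiv:2508.21312.

\bibitem{Ka} {\sc N.\,Katz}, \textit{Travaux de Dwork}, S\'eminaire Bourbaki 1971/72, Exp. 409, Lecture Notes in Math. {\bf 317}, Springer, 1973, 167--200.

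\bibitem{Ke} {\sc K.\,S.\,Kedlaya}, \textit{Local monodromy of $p$-adic differential equations: an overview}, Int. J. Number Theory {\bf 1} (2005), 109--154.

\bibitem{La} {\sc M.\,Lazard}, \textit{Sur les groupes nilpotents et les anneaux de Lie}, Ann. Sci. \'Ecole Norm. Sup. {\bf 71} (1954), 101--190.

\bibitem{Se} {\sc J.-P.\,Serre}, \textit{Local Fields}, Graduate Texts in Math. {\bf 67}, Springer, 1979.

\end{thebibliography}
\end{document}
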